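# A one-page proof of the Szemerédi–Trotter bound over prime fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones proved that $N<p$ points and $N$ lines in $\mathbb F_p^2$ have at most $N^{3/2-1/662+o(1)}$ incidences. Lewko, and independently Miao and Xie, recently obtained the sharp exponent $4/3$. We prove the sharp bound in one page, using one dimension count and the fact that a nonzero polynomial in one variable has no more roots than its degree. No form of Bézout's theorem, no resultant and no multivariate factorization is needed. The argument also extends to a sharp Szemerédi–Trotter theorem over $\mathbb F_q(t)$.

## 1. Introduction

Let $K$ be a field of characteristic $p$, where we put $p=\infty$ in characteristic zero. Let $I$ be the number of incidences between $m\ge1$ points and $n\ge1$ lines in $K^2$. For $K=\mathbb R$, Szemerédi and Trotter [16] proved that $I\ll (mn)^{2/3}+m+n$.

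The leading result of Jones's thesis [6, Theorem 4.1] is the following.

**Jones's theorem.** *If $K=\mathbb F_p$ and $m,n\le N<p$, then $I\ll_\varepsilon N^{3/2-1/662+\varepsilon}$ for every $\varepsilon>0$.*

We give a short, self-contained proof of a stronger statement.

**Theorem 1.** *Over every field,*
$$I\le 5(mn)^{2/3}+2m+n+\frac{4mn}{p}.$$

Under Jones's hypotheses this gives $I\le 5N^{4/3}+7N$, which implies his theorem.

### Previous results

Bourgain, Katz and Tao [3] first improved on the exponent $3/2$ over $\mathbb F_p$. Helfgott and Rudnev [5] made the saving explicit, and Jones increased it. These proofs rest on sum-product estimates and Balog–Szemerédi–Gowers arguments. Stevens and de Zeeuw [15] reached the exponent $22/15$ using Rudnev's point-plane theorem [13].

In September 2026, Lewko [8] proved that $I\le 3(mn)^{2/3}+m+n+2mn/p$ over every field. Miao and Xie [10] independently proved this over $\mathbb F_p$, up to constants. The inequality in Theorem 1 is therefore known, with better constants. Their two proofs are the simplest I know of Jones's theorem, or of any power saving in its range. I have not been able to consult the later preprint [18], and make no comparison with it.

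### What is new

The main contribution is the proof of Theorem 1. As in [8, 10], we lift each line $y=ax+b$ to the line $(x,ax+b,a)$ in three-space and take a polynomial that vanishes on the lifts. Both of those papers then count common zeros of this polynomial and one of its derivatives.

- Lewko passes to the squarefree part, and then to the field $K(z)$ by Gauss's lemma. He removes degenerate factors, proves coprimality with the derivative, and proves a Bézout inequality with multiplicities. Points on the degenerate factors are counted separately.
- Miao and Xie factor the polynomial, separate the degenerate factors, and study the zeros of a Sylvester resultant. The degenerate factors and the very rich lines each need a separate count.

Our proof removes this whole stage. We choose the polynomial to have minimal degree and look at its first derivatives along **a single line**. The rich points of that line turn out to be roots of high multiplicity of a Wronskian in one variable. Lemma 3 below, whose proof takes a few lines, replaces all the algebra just listed.

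Reducing to one variable also isolates what goes wrong in small characteristic. This leads to a result that is, to my knowledge, new.

**Theorem 2.** *Let $K$ be a field of positive characteristic with a non-archimedean absolute value whose residue field has $q$ elements, such as $\mathbb F_q(t)$ or $\mathbb F_q((t))$. Then*
$$I\le 6q^{1/3}(mn)^{2/3}+2m+n.$$

The main term is sharp up to an absolute constant, including its dependence on $q$. This answers a question of Jones [6, §6.6]. The best previous bound I know is Tartarotti's $O_q(m^{8/9}n^{5/9}+m+n)$ [17], which followed work of Bays and Martin [1].

Section 2 is the complete proof of Theorem 1, and hence of Jones's theorem. The other sections are supplements. Section 3 proves Theorem 2, and Section 4 deduces four of the five other headline theorems of the thesis.

### Borrowed ideas

The interpolation in Step 1 and the vanishing of the coefficients $g_j$ in Step 2 are as in Lewko [8]. Combining pruning with a polynomial of minimal degree comes from the proofs of the joints theorem by Kaplan, Sharir and Shustin [7] and Quilodrán [12]. The Wronskian is used as in Snyder's proof of the Mason–Stothers theorem [14].

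## 2. Proof of Theorem 1

All derivatives are formal.

**Lemma 3.** *Let $k\ge1$ be an integer, and let $u,v\in K[x]$ have degree at most $d<p$, with $v\ne0$. Then at most $1+2d/k$ elements $c\in K$ satisfy*
$$(x-c)^{k+1}\mid u-cv. \tag{1}$$

*Proof.* If $u=\lambda v$ with $\lambda\in K$, then every such $c\ne\lambda$ is a root of $v$ of multiplicity greater than $k$, and we are done.

Otherwise consider $W=u'v-uv'$. It is unchanged when a constant multiple of $v$ is subtracted from $u$. Subtracting $cv$ shows that (1) implies $(x-c)^k\mid W$. Since $\deg W\le 2d$, it remains to check that $W\ne0$.

For this, subtract a multiple of $v$ to arrange that $\deg u\ne\deg v$. The coefficient of $x^{\deg u+\deg v-1}$ in $W$ is then $\deg u-\deg v$ times the product of the leading coefficients of $u$ and $v$. This is nonzero because $d<p$. ∎

*Proof of Theorem 1.* We show that every integer $k>2n/p$ satisfies
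$$I\le 2km+n+4n^2/k^2. \tag{2}$$
The theorem follows on taking $k=1+\lfloor 2\max\{(n^2/m)^{1/3},\,n/p\}\rfloor$.

Delete the vertical lines, losing at most $m$ incidences. Then, for as long as possible, delete a point that lies on fewer than $2k$ remaining lines, or a line that contains at most $1+4n/k^2$ remaining points. Here $n$ keeps its original value. These deletions lose at most $(2k-1)m+n(1+4n/k^2)$ further incidences, so (2) holds if no incidence survives.

Suppose that some incidence survives. From now on, "point" and "line" refer to survivors.

**Step 1: choose a polynomial and a line.** Put $d=\lfloor 2n/k\rfloor<p$. The polynomials $F(x,y,z)$ of total degree at most $d$ in $x,y$ and of degree less than $k$ in $z$ form a space of dimension
$$k(d+1)(d+2)/2>n(d+1).$$
The condition
$$F(x,ax+b,a)=0\ \text{ in }K[x]\qquad\text{for every line }y=ax+b \tag{3}$$
consists of at most $n(d+1)$ homogeneous linear equations. So it has a nonzero solution in this space. Choose one, $F$, of least degree in $y$.

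The polynomial $F$ involves $y$. Otherwise, as a polynomial in $z$ over $K[x]$, it would have degree less than $k$ and at least $2k$ roots, namely the slopes of the lines through a point. Since $d<p$, it follows that $F_y\ne0$.

By minimality, $F_y$ does not satisfy (3). So there is a line $\ell: y=ax+b$ for which
$$v(x):=F_y(x,ax+b,a)\ne0.$$
Put
$$u(x):=x\,v(x)+F_z(x,ax+b,a).$$
Both $u$ and $v$ have degree at most $d$.

**Step 2: every point $(c,h)$ on $\ell$ satisfies (1).** Expand
$$G(s,z):=F(c+s,\,h+zs,\,z)=\sum_j g_j(z)\,s^j.$$
Each factor $z$ coming from the second argument is accompanied by a factor $s$, so $\deg g_j<k+j$. By (3), every $g_j$ vanishes at the slope of every line through $(c,h)$. There are at least $2k$ such slopes, so $g_0=\dots=g_k=0$.

Thus $s^{k+1}$ divides $G$, and therefore also divides
$$G_z(s,z)=s\,F_y(c+s,h+zs,z)+F_z(c+s,h+zs,z).$$
Set $z=a$ and $s=x-c$. The right side becomes $u-cv$, which proves (1).

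Distinct points of $\ell$ have distinct first coordinates. By Lemma 3, $\ell$ contains at most $1+2d/k\le 1+4n/k^2$ points. It would therefore have been deleted, a contradiction. ∎

## 3. Function fields

Let $K$ be as in Theorem 2, with algebraic closure $\overline K$. We need a version of Lemma 3 without the hypothesis $d<p$. The Wronskian now vanishes whenever $u/v$ is a function of $x^p$, and the next lemma deals with this possibility.

Its proof uses the classical rank bound for matrices of divided differences (see Löwner [9]). It also uses closest pairs, as do Bloom and Jones [2], following Solymosi [11].

**Lemma 4.** *Let $Q>1$ be a power of $p$, and let $U,V\in\overline K[X]$ be coprime polynomials of degree at most $D$. Then $U(c^Q)=c\,V(c^Q)$ has at most $qD+1$ solutions $c\in K$.*

*Proof.* Suppose that $S$ is a set of $qD+2$ solutions. Choose distinct $a_0,b_0\in S$ at minimal distance, and remove from $S$ every $c$ with $|c-a_0|\le|b_0-a_0|$. For the removed elements, the quotients $(c-a_0)/(b_0-a_0)$ have absolute value at most $1$ and mutual distances at least $1$. They have distinct residues, so at most $q$ elements are removed.

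Repeating this gives pairs $(a_i,b_i)$ for $0\le i\le D$. Every element chosen after stage $i$ is at distance greater than $|a_i-b_i|$ from $a_i$, and hence also from $b_i$. We show that the matrix
$$M=\big((a_i-b_j)^{1-Q}\big)_{0\le i,j\le D}$$
is both singular and nonsingular.

The polynomial
$$B(X,Y)=\frac{U(X)V(Y)-V(X)U(Y)}{X-Y}$$
has degree less than $D$ in $X$, so the matrix $\big(B(a_i^Q,b_j^Q)\big)$ has rank at most $D$. Since $a_i^Q-b_j^Q=(a_i-b_j)^Q$, its entries are $V(a_i^Q)V(b_j^Q)M_{ij}$. Coprimality gives $V(c^Q)\ne0$ for every solution $c$. Hence $M$ is singular.

On the other hand, we claim that the identity is the unique permutation $\sigma$ minimizing $\prod_i|a_i-b_{\sigma(i)}|$. Given any other $\sigma$, let $i$ be the least index it moves. Then $j=\sigma(i)$ and $l=\sigma^{-1}(i)$ both exceed $i$. So $\alpha=|a_i-b_j|$ and $\beta=|a_l-b_i|$ both exceed $|a_i-b_i|$. The ultrametric inequality gives $|a_l-b_j|\le\max\{\alpha,\beta\}$, and therefore
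$$|a_i-b_i|\,|a_l-b_j|<\alpha\beta.$$
Sending $i\mapsto i$ and $l\mapsto j$ instead thus strictly decreases the product, which proves the claim.

Since $1-Q<0$, the diagonal term in the expansion of $\det M$ is strictly larger in absolute value than every other term. So $\det M\ne0$, a contradiction. ∎

**Lemma 5.** *Let $k\ge1$ be an integer, and let $u,v\in\overline K[x]$ have degree at most $d$ and not both be zero. Then at most $1+4qd/k$ elements $c\in K$ satisfy (1).*

*Proof.* Let $g=\gcd(u,v)$ and $e=\deg g$. At most $2e/k$ elements are roots of $g$ of multiplicity at least $k/2$. Let $S$ be the set of all other $c\in K$ satisfying (1). It suffices to show that $|S|\le 1+4q(d-e)/k$.

For $c\in S$, the polynomial $(u-cv)/g$ vanishes at $c$ to order greater than $k/2+1$. If $u/g$ and $v/g$ are both constant, this gives $|S|\le1$. Otherwise write
$$u/g=U(x^Q),\qquad v/g=V(x^Q),$$
where $Q\ge1$ is the largest possible power of $p$. Then $U$ and $V$ are coprime, they have degree at most $D=\lfloor(d-e)/Q\rfloor$, and $U',V'$ are not both zero.

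Since $x^Q-c^Q=(x-c)^Q$, for each $c\in S$ the element $c^Q$ is a root of $U-cV$ of multiplicity
$$\mu_c>(k/2+1)/Q.$$

If $Q>k/2+1$, then Lemma 4 gives $|S|\le 1+qD\le 1+2q(d-e)/k$.

If $Q\le k/2+1$, then $\mu_c\ge2$. As in Lemma 3, $c^Q$ is then a root of $W=U'V-UV'$ of multiplicity at least $\mu_c-1\ge\mu_c/2>k/(4Q)$. Also $W\neq0$, since otherwise coprimality would give $U\mid U'$ and $V\mid V'$, forcing $U'=V'=0$. The elements $c^Q$ are distinct and $\deg W\le2D$. Hence
$$|S|\le 8DQ/k\le 4q(d-e)/k.\qquad ∎$$

*Proof of Theorem 2.* Repeat the proof of Theorem 1 with an arbitrary integer $k\ge1$, now deleting lines that contain at most $1+8qn/k^2$ points. In Step 1, allow coefficients in $\overline K$, and choose a nonzero solution $F$ of least *total* degree.

This $F$ is nonconstant. It is not a $p$-th power, since its $p$-th root would be a solution of smaller degree. So one of $F_x,F_y,F_z$ is nonzero. By minimality, that derivative fails (3) on some line $\ell:y=ax+b$.

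Differentiating (3) gives $(F_x+aF_y)(x,ax+b,a)=0$. So at least one of $F_y,F_z$ fails (3) on $\ell$. Hence $u$ and $v$, defined as before, are not both zero.

Step 2 is unchanged. By Lemma 5, $\ell$ contains at most $1+4qd/k\le1+8qn/k^2$ points, which is again a contradiction. Thus
$$I\le 2km+n+8qn^2/k^2.$$
Take $k=\lceil 2(qn^2/m)^{1/3}\rceil$. ∎

**Sharpness.** Fix $i,j\ge0$. Take the points $(x,y)\in\mathbb F_q[t]^2$ with $\deg x\le i$ and $\deg y\le i+j$. Take the lines $y=ax+b$ with $a,b\in\mathbb F_q[t]$, $\deg a\le j$ and $\deg b\le i+j$. Then $m=q^{2i+j+2}$, $n=q^{i+2j+2}$, and
$$I=q^{i+1}n=q^{1/3}(mn)^{2/3}.$$

## 4. The other theorems of the thesis

The following deductions are standard. They recover or improve all the remaining headline results of [6] except Theorem 5.3, on real cross ratios, which we do not treat. We may assume that the sets involved are larger than an absolute constant.

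Let $P$ be a set of $m\le p$ points, and let $n_r$ be the number of lines containing at least $r\ge2$ of them. Theorem 1 gives $rn_r\le5(mn_r)^{2/3}+2m+5n_r$. Using this for $r\ge10$, and counting pairs of points for $r<10$, we get
$$n_r\ll m^2/r^3+m/r. \tag{4}$$

**Line counting** [6, Theorem 4.2]. *A set of $m<p$ points in $\mathbb F_p^2$ either contains $\gg m$ collinear points or determines $\gg m^2$ lines.*

Summing (4) over dyadic $r$ shows that lines with between $C$ and $m/C$ points account for $O(m^2/C)$ pairs of points. Take $C$ to be a large constant. Then either some line has more than $m/C$ points, or at least half of all pairs lie on lines with fewer than $C$ points. In the second case there are $\gg m^2$ lines.

**A two-variable expander** [6, Theorem 5.1]. *If $A\subset\mathbb F_p$ and $|A|<p^{1/2}$, then $|A(A+1)|\gg|A|^{5/4}$.*

Remove $0$ and $-1$ from $A$, and put $B=A(A+1)$. The $|A|^2$ lines $y=(b+1)(x/a-1)$ with $a,b\in A$ are distinct. Each contains the $|A|$ points $(a(c+1),c(b+1))\in B\times B$ with $c\in A$. Theorem 1 gives $|A|^3\ll(|A||B|)^{4/3}+|B|^2$, and the bound follows.

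**A three-variable expander** [6, Theorem 5.2]. *For finite $A\subset\mathbb C$, the ratio $(a-b)/(a-c)$ takes $\gg|A|^2/\log|A|$ values with $a,b,c\in A$.*

If two triples of distinct elements $(a,b,c)$ and $(a',b',c')$ give the same ratio, then $(a,a'),(b,b'),(c,c')$ are collinear. No line contains more than $|A|$ points of $A\times A$. So (4) bounds the number of collinear triples by $O(|A|^4\log|A|)$, and Cauchy–Schwarz gives the result.

**Sums and products in function fields** [6, Theorem 6.1]. *For finite $A\subset\mathbb F_q(t)$, we have $|A+A|^2|AA|^2\gg|A|^5/q$. In particular, $|A+A|^3|AA|^2\gg|A|^6/q$.*

We follow Elekes [4]. Remove $0$ from $A$. Each of the $|A|^2$ lines $y=a(x-b)$ with $a,b\in A$ contains at least $|A|$ points of $(A+A)\times AA$. With $m=|A+A||AA|$, Theorem 2 gives $|A|^3\ll q^{1/3}m^{2/3}|A|^{4/3}+m$. Hence $m^2\gg|A|^5/q$.
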